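\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RE}{Re}

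\begin{document}

\title[HUP with arbitrary moments]{Heisenberg Uncertainty Principle with arbitrary moments: sharp constants, optimizers and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $a,b>0$ and $N\ge1$, we study the Heisenberg Uncertainty Principle
\[
\Big(\int_{\R^N}|x|^{2a}|u|^2dx\Big)^{\frac b{a+b}}\Big(\int_{\R^N}|\xi|^{2b}|\hat u|^2d\xi\Big)^{\frac a{a+b}}\ \ge\ \Lambda_N\int_{\R^N}|u|^2dx .
\]
When $\min\{a,b\}\le1$, the Perron--Frobenius theorem shows that the optimizers are radial, and unique up to multiples and dilations. We prove this for all $a,b$ and $N$. We identify $1/\Lambda_N$ as the norm of an explicit positivity preserving operator on the line, we find the exact asymptotics of $\Lambda_N$ as $a=b\to\infty$, and we prove stability estimates. We also show that the eigenvalues of $|x|^{2a}+(-\Delta)^b$ are simple in each spherical degree. On the line, for $a,b\ge1$, all of them are simple and the eigenfunctions are alternately even and odd. At the endpoint $a=\infty$, we obtain the interlacing of the Dirichlet eigenvalues of $(-\Delta)^b$ in a ball for every $b>0$. The proofs extend the Fourier method of Do, Duong, Lam, Lu and Nguyen. A function of degree $k$ becomes a radial function on $\R^{N+2k}$, and a further transform turns both moments into integrals without derivatives.
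\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The Heisenberg Uncertainty Principle with arbitrary moments}
Let $\hat u(\xi)=(2\pi)^{-N/2}\int_{\R^N}e^{-ix\cdot\xi}u(x)dx$, and let $\|\cdot\|$ be the norm of $L^2(\R^N)$. The Heisenberg Uncertainty Principle (HUP) is the inequality $\|xu\|\,\|\xi\hat u\|\ge\frac N2\|u\|^2$. Its optimizers are the Gaussian functions, and its sharp stability is due to Cazacu, Flynn, Lam and Lu.

\begin{theorema}[\cite{CFLL24}]\label{ThA}
Whenever the left-hand side is defined,
\[
\|xu\|\,\|\xi\hat u\|-\frac N2\|u\|^2\ \ge\ \inf_{\alpha,\ \lambda>0}\big\|u-\alpha e^{-\lambda|x|^2}\big\|^2 ,
\]
and the constant $1$ on the right-hand side is optimal.
\end{theorema}

The second moments can be replaced by moments of any order. For $a,b>0$ we set
\[
X(u):=\int_{\R^N}|x|^{2a}|u|^2dx,\qquad P(u):=\int_{\R^N}|\xi|^{2b}|\hat u|^2d\xi,\qquad \theta:=\frac b{a+b}.
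\]
There is a largest constant $\Lambda_N=\Lambda_N(a,b)>0$ such that
\begin{equation}\label{HUP}
X(u)^\theta P(u)^{1-\theta}\ \ge\ \Lambda_N\|u\|^2
\end{equation}
for all $u\in L^2(\R^N)$ with finite moments. Inequalities of this type go back to Hirschman \cite{Hir57} and to Cowling and Price \cite{CP84}, see the survey \cite{FS97}. They also give the optimal bounds for joint measurements of position and momentum \cite{BLW14}. Explicit lower bounds for $\Lambda_N$ follow from entropic inequalities \cite{ZPSD11} and from the logarithmic inequality of Beckner \cite{Bec95}, but they are not sharp in general. Some values with $N=1$ and $a=b$ were computed numerically in \cite{LM90}.

By a dilation, $\Lambda_N$ is the lowest eigenvalue of
\[
H:=\theta|x|^{2a}+(1-\theta)(-\Delta)^b .
\]
If $b\le1$, the semigroup $e^{-tH}$ is positivity improving. If $a\le1$, this is true on the Fourier side. The Perron--Frobenius theorem then gives the following result.

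\begin{theorema}[{see \cite[Section XIII.12]{RS78} and \cite{KPV22}}]\label{ThB}
Let $\min\{a,b\}\le1$. Then the optimizers of \eqref{HUP} are the multiples of the dilates of one radial function.
\end{theorema}

For $b<1$, Frank, Lenzmann and Silvestre \cite{FLS16} proved that all the radial eigenvalues of $(-\Delta)^b+q$ are simple, for a class of radial nondecreasing potentials $q$.

When $a>1$ and $b>1$, the semigroup preserves positivity on neither side. The Schwarz symmetrization does not control $P$, and the Fourier rearrangement of \cite{LS21} does not control $X$. To our knowledge, the symmetry and the uniqueness of the optimizers of \eqref{HUP} have remained open in this range. Our main aim is to settle this problem.

\subsection{Higher order inequalities and the Fourier method}
Sharp uncertainty principles of higher order have been found recently. Do, Lam, Lu and Nguyen \cite{DLLNfrac} observed that some of them are first order Caffarelli--Kohn--Nirenberg inequalities for $\hat u$, and they obtained two families of fractional order. See \cite{HLZ26} for other higher order inequalities. Do, Duong, Lam, Lu and Nguyen \cite{DDLLN1,DDLLN2} developed this observation into a method for divergence-free fields, and they proved the following result.

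\begin{theorema}[\cite{DDLLN2}]\label{ThC}
Let $N\ge3$. Every divergence-free field $\mathbf U$ on $\R^N$ for which the norms are finite satisfies
\[
\|\Delta\mathbf U\|\ \big\||x|\nabla\mathbf U\big\|\ \ge\ \Big(1+\frac12\sqrt{N^2+8}\Big)\|\nabla\mathbf U\|^2 ,
\]
and the constant is sharp.
\end{theorema}

They also found the optimizers and the sharp stability constants. Their proof passes to a deficit in sum form and splits it into blocks. A poloidal block of degree $k$ is viewed as a radial function on $\R^{N+2k}$, where the Fourier transform lowers the order of the problem to one. Then a Gaussian is factored out, and the spectra of the blocks are compared. The reduction of the order depends on the weight $|x|^2$, which becomes one derivative. For \eqref{HUP}, the Fourier transform only exchanges $a$ and $b$. We show that the method still applies, with a transform adapted to both exponents.

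\subsection{Main results}
We set $w:=a+b$, $c:=2ab/w$, and
\[
V(t):=\theta e^{2at}+(1-\theta)e^{-2bt},\qquad S(t):=\frac{2\sinh(at)\sinh(bt)}{\sinh(wt)} .
\]
Note that $V\ge1$. For an integer $m\ge1$ and $\tau\in\R$, let
\begin{equation}\label{W}
W_m(\tau):=\exp\int_0^\infty\Big(\frac{2S(t)e^{-mt/2}}{1-e^{-2t}}\cos(\tau t)-ce^{-t}\Big)\frac{dt}{t}.
\end{equation}
This function is even, positive and bounded. With $D=-i\frac d{dt}$, we define
\[
T_m:=V^{-1/2}\,W_m(D)\,V^{-1/2}\qquad\text{on }L^2(\R).
\]
We will see that $T_m$ is compact and preserves positivity. A function has degree $k$ if its restriction to almost every sphere centered at the origin is a spherical harmonic of degree $k$. For $N=1$, the degrees $0$ and $1$ are the even and the odd functions, and there are no other degrees.

Our first main result removes the restriction in Theorem \ref{ThB}.

\begin{theorem}\label{thm:sharp}
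Let $N\ge1$ and $a,b>0$. Then $\Lambda_N=1/\|T_N\|$. There is a real radial function $U\ne0$ such that the equality holds in \eqref{HUP} if and only if $u$ belongs to
\[
\cE:=\{\alpha U(\lambda\,\cdot):\ \alpha\in\C,\ \lambda>0\}.
\]
If $a=b$, one can take $\hat U=U$. Moreover, the sharp constant of \eqref{HUP} on the functions of degree $k$ is $\Lambda_{N+2k}$, and it is strictly increasing in $k$.
\end{theorem}

Let $\Lambda_m=\Lambda_{m,0}\le\Lambda_{m,1}\le\cdots$ be the eigenvalues of $H$ on the radial functions of $\R^m$, counted with multiplicity. We call them the levels. The eigenvalues of $H$ in degree $k$ on $\R^N$ are the levels $\Lambda_{N+2k,j}$. Our second result orders them.

\begin{theorem}\label{thm:levels}
Let $j\ge0$.
\begin{itemize}
\item[(i)] For all $a,b>0$ and $m\ge1$, we have $\Lambda_{m,j}<\Lambda_{m,j+1}$ and $\Lambda_{m,j}<\Lambda_{m+2,j}$.
\item[(ii)] If $a,b\ge1$, then $\Lambda_{1,j}<\Lambda_{3,j}<\Lambda_{1,j+1}$. Hence all the eigenvalues of $H$ on $\R$ are simple, and the eigenfunctions are alternately even and odd.
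\end{itemize}
\end{theorem}

Part (ii) covers all the operators $(-d^2/dx^2)^n+x^{2l}$ with integers $n,l\ge1$. It is false when $a=b$ is small, see Remark \ref{rem:small}.

We do not obtain a closed formula for $\Lambda_N$. The next result gives explicit bounds, which are asymptotically exact for high moments.

\begin{theorem}\label{thm:size}
Let $N\ge1$ and $A:=\big(4w\,\theta^\theta(1-\theta)^{1-\theta}\sin\pi\theta\big)^{-1}$. For all $a,b>0$,
\begin{equation}\label{bounds}
A\int_\R\frac{W_N(\tau)\sin^2\pi\theta}{\sin^2\pi\theta+\sinh^2\frac{\pi\tau}{2w}}\,d\tau\ \le\ \frac1{\Lambda_N}\ \le\ \min\Big\{W_N(0),\ A\int_\R W_N\,d\tau\Big\}.
\end{equation}
For fixed $N$ and $a=b\to\infty$,
\begin{equation}\label{asym}
\Lambda_N(a,a)=(1+o(1))\,\sqrt{2a}\,\Big(\frac4\pi\Big)^{\frac{N-1}2}e^{-\beta a}\,\frac{\Gamma(a+\frac N2)}{\Gamma(\frac N2)},
\end{equation}
where $\beta:=-12\zeta'(-1)-\frac73\log2=0.3677\ldots$ and $\zeta$ is the Riemann zeta function.
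\end{theorem}

The last quotient in \eqref{asym} is the value given by the Gaussian functions. So they miss the sharp constant by an exponentially large factor.

For the stability we use the deficits
\[
\delta_1(u):=X(u)^\theta P(u)^{1-\theta}-\Lambda_N\|u\|^2,\qquad \delta_2(u):=Q(u)-\Lambda_N\|u\|^2,
\]
where $Q:=\theta X+(1-\theta)P$. We normalize the scale of $U$ by $X(U)=P(U)$, and we measure the distances in $L^2(\R^N)$.

\begin{theorem}\label{thm:stab}
Let $N\ge1$, $a,b>0$ and $K_N:=\min\{\Lambda_{N+2},\Lambda_{N,1}\}-\Lambda_N$. Then $K_N>0$, and
\[
\delta_2(u)\ge K_N\dist^2(u,\C U),\qquad \delta_1(u)\ge K_N\dist^2(u,\cE).
\]
The first estimate is always sharp. If $N=1$ and $a,b\ge1$, or if $a=b$ is large enough depending on $N$, then $K_N=\Lambda_{N+2}-\Lambda_N$ and the second estimate is also sharp.
\end{theorem}

For $a=b=1$ we have $K_N=1$, which is Theorem \ref{ThA}. We do not know whether $K_N=\Lambda_{N+2}-\Lambda_N$ for all $N\ge2$ and $a,b\ge1$.

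At the endpoint $a=\infty$, the moment $X$ is replaced by a condition on the support. Let $\lambda_{m,0}\le\lambda_{m,1}\le\cdots$ be the radial eigenvalues of the form $P$ on the functions of $H^b(\R^m)$ which vanish outside the unit ball. They are the radial Dirichlet eigenvalues of $(-\Delta)^b$.

\begin{theorem}\label{thm:ball}
For all $b>0$, $m\ge1$ and $j\ge0$,
\[
\lambda_{m,j}<\lambda_{m+2,j}<\lambda_{m+4,j}\le\lambda_{m,j+1}.
\]
In particular, the second Dirichlet eigenspace of $(-\Delta)^b$ in a ball consists of functions of degree one.
\end{theorem}

For $0<b<1$, the last assertion is the conjecture of Ba\~nuelos and Kulczycki. It was proved in \cite{FFTW21,BBDG22}, after the partial results of \cite{DKK17}. Theorem \ref{thm:ball} extends it to all the orders and all the levels.

\subsection{Our method}
We take from \cite{DDLLN2} the general plan: the sum form, the blocks, the passage to $\R^{N+2k}$, the reduction of the order on the Fourier side, and the Gaussian factor. The new step is the way in which the order is reduced.

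Let $g$ be a radial function on $\R^m$. We take its Fourier transform in the variable $\log r$, that is, its Mellin transform, and we divide it by the Mellin transform of the Gaussian. The quotient $F$ is holomorphic in the strip $-b<\RE s<a$, and the Fourier transform of $\R^m$ acts on it by $s\mapsto-s$. So $X(g)$ and $P(g)$ are weighted norms of $F$ on the two boundary lines, and $\|g\|$ is a weighted norm on the imaginary axis. We multiply $F$ by an explicit function without zeros which absorbs both boundary weights, and we transform back. This gives a function $\phi$ on $\R$ with
\[
X(g)=\int_\R e^{2at}|\phi|^2dt,\qquad P(g)=\int_\R e^{-2bt}|\phi|^2dt,\qquad \|g\|^2=\langle W_m(D)\phi,\phi\rangle .
\]
The two moments now have order zero, and they are the same for all the blocks. The dimension appears only in $W_m$, and we prove that $W_{m+2}<W_m$ pointwise. Hence every function of degree $k+1$ can be replaced by a function of degree $k$ with the same two moments and a larger norm. The uniqueness follows by testing the eigenvalue equation with a holomorphic multiplier which is purely imaginary on the boundary of the strip.

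Several tools are classical. The Mellin transform was used for sharp inequalities of Hardy type by Herbst \cite{Her77} and Yafaev \cite{Yaf99}. The symmetry of $F$ is the local functional equation of Tate \cite{Tat67}. Outer functions and Blaschke factors are the usual tools for extremal problems in a strip, see \cite{CR25} for a recent application. Operators similar to $T_m$ appear as inverses of difference operators in \cite{KMZ16}.

Section \ref{sec:pre} contains the preliminaries. We reduce the order in Section \ref{sec:red}, and we compare the blocks in Section \ref{sec:blocks}. Theorems \ref{thm:sharp} and \ref{thm:levels} are proved in Section \ref{sec:proofs}, Theorems \ref{thm:size} and \ref{thm:stab} in Section \ref{sec:stab}, and Theorem \ref{thm:ball} in Section \ref{sec:ball}. Functions are complex valued. We write $r=|x|$, $s=\sigma+i\tau$ and $\mu=m/2$. The letter $C$ denotes positive constants which may change from line to line.

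\section{Preliminaries}\label{sec:pre}

\subsection{The sum form and the blocks}
Let $u_\lambda:=\lambda^{N/2}u(\lambda\,\cdot)$. Then $X(u_\lambda)=\lambda^{-2a}X(u)$ and $P(u_\lambda)=\lambda^{2b}P(u)$. For $u\ne0$, the AM-GM inequality gives
\begin{equation}\label{transfer}
X(u)^\theta P(u)^{1-\theta}=\min_{\lambda>0}Q(u_\lambda)=Q(u_{\lambda_*}),\qquad \lambda_*:=\big(X(u)/P(u)\big)^{\frac1{2w}} .
\end{equation}
The minimum is attained only at $\lambda_*$, where the two moments are equal. A set on which $Q$ and $\|\cdot\|$ are bounded is relatively compact in $L^2$, because both $u$ and $\hat u$ have uniformly small tails. So the operator $H$ defined by the form $Q$ has discrete spectrum.

Let $\cD_m$ be the Hilbert space of the profiles $g$ of radial functions on $\R^m$ for which
\[
\|g\|^2:=\int_0^\infty|g|^2r^{m-1}dr,\quad X(g):=\int_0^\infty|g|^2r^{m-1+2a}dr,\quad P(g):=\int_0^\infty|\hat g|^2r^{m-1+2b}dr
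\]
are finite. Here $\hat g$ is the profile of the Fourier transform on $\R^m$. We expand $u$ in an orthonormal basis of spherical harmonics,
\[
u(x)=\sum_{k,l}r^kg_{k,l}(r)Y_{k,l}(x/r).
\]
By the Bochner--Hecke formula \cite[Chapter IV, Theorem 3.10]{SW71}, $\hat u$ has the same expansion with the profiles $(-i)^k\hat g_{k,l}$, where $g_{k,l}$ is transformed on $\R^{N+2k}$. Hence
\begin{equation}\label{split}
\|u\|^2=\sum\|g_{k,l}\|^2,\qquad X(u)=\sum X(g_{k,l}),\qquad P(u)=\sum P(g_{k,l}),
\end{equation}
with $g_{k,l}\in\cD_{N+2k}$. We call the terms of these sums the blocks.

\subsection{The Mellin transform}
We fix $m\ge1$ and set $\cM g(s):=\int_0^\infty g(r)r^{\mu-1+s}dr$. For a radial Schwartz function and $\sigma>-\mu$, Plancherel's identity gives
\begin{equation}\label{MP}
\int_0^\infty|g|^2r^{m-1+2\sigma}dr=\frac1{2\pi}\int_\R|\cM g(\sigma+i\tau)|^2d\tau .
\end{equation}
The transform of $e^{-r^2/2}$ is
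\[
\gamma(s):=2^{\frac{\mu+s}2-1}\Gamma\Big(\frac{\mu+s}2\Big).
\]
Let $n(t):=e^{-\mu t}/(1-e^{-2t})$. Gauss's integral for $\psi=\Gamma'/\Gamma$ gives, for $\sigma>-\mu$,
\begin{equation}\label{loggamma}
\log\gamma(s)=\log\gamma(0)+ds+\int_0^\infty(e^{-st}-1+st)\,n(t)\frac{dt}t,
\end{equation}
where
\begin{equation}\label{d}
2d=\log2+\psi\Big(\frac\mu2\Big)=\int_0^\infty\Big(\frac{e^{-t}}t-2n(t)\Big)dt .
\end{equation}

\begin{lemma}\label{lem:gauss}
The linear span $\cG$ of the functions $e^{-\lambda r^2/2}$, $\lambda>0$, is dense in the radial Schwartz space and in $\cD_m$. If $g=\sum\alpha_je^{-\lambda_jr^2/2}$ and $F(s):=\sum\alpha_j\lambda_j^{-(\mu+s)/2}$, then
\begin{equation}\label{FE}
\cM g(s)=\gamma(s)F(s),\qquad \cM\hat g(s)=\gamma(s)F(-s).
\end{equation}
\end{lemma}

\begin{proof}
The radial Schwartz functions are dense in $\cD_m$, by truncation and mollification. The Hermite expansion of such a function converges in the Schwartz space, and its partial sums are combinations of the functions $r^{2j}e^{-r^2/2}$. These are multiples of derivatives of $e^{-\lambda r^2/2}$ with respect to $\lambda$, so they are limits of elements of $\cG$. Finally, \eqref{FE} follows by scaling, since the Fourier transform of $e^{-\lambda r^2/2}$ is $\lambda^{-\mu}e^{-r^2/(2\lambda)}$.
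\end{proof}

Let $\Sigma:=\{-b<\sigma<a\}$ and $\cK:=L^2(\R,V\,dt)$. For $\phi\in\cK$ we write
\[
\Phi(s)=\cL\phi(s):=\int_\R e^{st}\phi(t)dt .
\]
By the Paley--Wiener theorem \cite{PW34}, $\cL$ is a bijection from $\cK$ onto the space $H^2(\Sigma)$ of the holomorphic functions on $\Sigma$ with $\sup_\sigma\int|\Phi(\sigma+i\tau)|^2d\tau<\infty$. Such functions have boundary values in $L^2$, and
\begin{equation}\label{LP}
\int_\R e^{2\sigma t}|\phi|^2dt=\frac1{2\pi}\int_\R|\Phi(\sigma+i\tau)|^2d\tau,\qquad -b\le\sigma\le a .
\end{equation}

\subsection{Three positive kernels}
The first kernel is the Poisson kernel of the strip,
\begin{equation}\label{Poisson}
\Pi_{a,b}(\tau):=\frac{\sin\pi\theta}{2w\big(\cosh\frac{\pi\tau}w+\cos\pi\theta\big)},\qquad \int_\R\Pi_{a,b}(\tau)e^{i\tau t}d\tau=\frac{\sinh bt}{\sinh wt}.
\end{equation}
The second one is a multiple of its Green function,
\begin{equation}\label{G}
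G(\tau)=G_{a,b}(\tau):=\log\Big(1+\frac{\sin^2\pi\theta}{\sinh^2\frac{\pi\tau}{2w}}\Big),\qquad \int_\R G(\tau)e^{i\tau t}d\tau=2\pi\frac{S(t)}t .
\end{equation}
To check the last formula, we expand $G(\tau)=4\sum_{j\ge1}j^{-1}\sin^2(j\pi\theta)e^{-j\pi|\tau|/w}$ and use
\[
\frac{\sinh(at)\sinh(bt)}{t\sinh(wt)}=\frac2w\sum_{j\ge1}\frac{\sin^2(j\pi\theta)}{t^2+(j\pi/w)^2},
\]
which is the eigenfunction expansion of the Dirichlet Green function of $-\partial_\sigma^2+t^2$ on $(-b,a)$, with both arguments equal to $0$. The third kernel is the probability density $p_m$ such that
\begin{equation}\label{pm}
\int_\R p_m(\tau)e^{i\tau t}d\tau=\frac{e^{-(m-1)|t|/2}}{\cosh(t/2)} .
\end{equation}
Namely, $p_1(\tau)=\sech\pi\tau$, and for $m>1$, $p_m$ is the convolution of $p_1$ with a Cauchy density.

\section{The reduction to order zero}\label{sec:red}

\subsection{The gauge}
We look for a function which has the modulus of $\gamma(a+i\tau)$ on the right side of $\Sigma$, and the modulus of $\gamma(b+i\tau)$ on the left side. In \eqref{loggamma}, we replace $e^{-st}$ and $s$ by
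\[
h(s,t):=\frac{e^{-at}\sinh((s+b)t)+e^{-bt}\sinh((a-s)t)}{\sinh wt},\qquad \ell(s):=\frac{2ab+(a-b)s}{w}.
\]
That is, we define
\begin{equation}\label{Omega}
\log\Omega(s):=\log\gamma(0)+d\,\ell(s)+\int_0^\infty\big(h(s,t)-1+t\ell(s)\big)n(t)\frac{dt}t .
\end{equation}

\begin{lemma}\label{lem:Omega}
The function $\Omega$ is holomorphic and has no zeros in $\{-2b<\sigma<2a\}$. It satisfies
\begin{equation}\label{moduli}
|\Omega(a+i\tau)|=|\gamma(a+i\tau)|,\qquad |\Omega(-b+i\tau)|=|\gamma(b+i\tau)|,\qquad \frac{|\gamma(i\tau)|^2}{|\Omega(i\tau)|^2}=W_m(\tau).
\end{equation}
Moreover, $|\Omega(s)|\le Ce^{-|\tau|/C}$ on $\overline\Sigma$, and $|\Omega(s)|^{-1}\le Ce^{C|\tau|}$ for $-\frac32b\le\sigma\le\frac32a$.
\end{lemma}

\begin{proof}
As $t\to0$, we have $h(s,t)=1-t\ell(s)+O(t^2)$ locally uniformly in $s$, and $n(t)\sim\frac1{2t}$. For $t\ge1$ and $-2b\le\sigma\le2a$, $h$ is bounded, and $n$ decays exponentially. So \eqref{Omega} defines a holomorphic function.

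We have $\RE h(s,t)=h(\sigma,t)\cos\tau t$ and $\RE\ell(s)=\ell(\sigma)$. Also,
\[
h(a,t)=e^{-at},\quad \ell(a)=a,\qquad h(-b,t)=e^{-bt},\quad \ell(-b)=b .
\]
Comparing the real parts of \eqref{loggamma} and \eqref{Omega}, we get the first two identities in \eqref{moduli}. The addition formula for $\sinh(at+bt)$ gives $h(0,t)=1-S(t)$, and $\ell(0)=c$. Hence
\[
\log\frac{|\gamma(i\tau)|^2}{|\Omega(i\tau)|^2}=-2cd+2\int_0^\infty\big(S(t)\cos\tau t-ct\big)n(t)\frac{dt}t ,
\]
which is $\log W_m(\tau)$ by \eqref{d}.

For the bounds, we write
\[
|\Omega(\sigma+i\tau)|=\Omega(\sigma)\exp\Big(-\int_0^\infty h(\sigma,t)(1-\cos\tau t)\,n(t)\frac{dt}t\Big).
\]
Since $h(\sigma,t)$ and $tn(t)$ are bounded, the modulus of the integral is at most $C|\tau|$. For $-b\le\sigma\le a$, we have $h(\sigma,t)>0$ for all $t$, and $h(\sigma,t)n(t)\ge1/(Ct)$ for $t\le1$. So the integral is at least $|\tau|/C$ when $|\tau|\ge1$.
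\end{proof}

By \eqref{W},
\begin{equation}\label{Levy}
\frac{W_m(\tau)}{W_m(0)}=\exp\Big(-2\int_0^\infty(1-\cos\tau t)\,S(t)n(t)\frac{dt}t\Big).
\end{equation}
Thus $0<W_m\le W_m(0)$. By the L\'evy--Khintchine formula, $W_m/W_m(0)$ is the characteristic function of a probability measure. So $W_m(D)$ is the convolution with a positive measure, and $T_m$ preserves positivity.

\subsection{The block identity}
For $\phi\in\cK$, we set
\[
Q_0(\phi):=\int_\R V|\phi|^2dt,\qquad \cN_m(\phi):=\langle W_m(D)\phi,\phi\rangle=\frac1{2\pi}\int_\R W_m(\tau)|\Phi(i\tau)|^2d\tau .
\]

\begin{proposition}\label{prop:block}
There is a linear bijection $J_m:\cD_m\to\cK$ such that $\phi=J_mg$ satisfies
\begin{equation}\label{block}
X(g)=\int_\R e^{2at}|\phi|^2dt,\qquad P(g)=\int_\R e^{-2bt}|\phi|^2dt,\qquad \|g\|^2=\cN_m(\phi).
\end{equation}
If $a=b$, then $(J_m\hat g)(t)=(J_mg)(-t)$.
\end{proposition}

\begin{proof}
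By Lemma \ref{lem:Omega}, $\Omega=\cL\phi_0$ for some $\phi_0\in\cK$. For $g\in\cG$, let $F$ be as in Lemma \ref{lem:gauss}, and define $\phi=J_mg$ by $\Phi=\Omega F$. Since $F$ is a combination of the exponentials $e^{ys}$, $y\in\R$, the space $J_m\cG$ is the span of the translates of $\phi_0$. By \eqref{MP} and \eqref{FE},
\begin{gather*}
X(g)=\frac1{2\pi}\int|\gamma(a+i\tau)F(a+i\tau)|^2d\tau,\qquad P(g)=\frac1{2\pi}\int|\gamma(b+i\tau)F(-b+i\tau)|^2d\tau,\\
\|g\|^2=\frac1{2\pi}\int|\gamma(i\tau)F(i\tau)|^2d\tau .
\end{gather*}
In the second identity we used $|\gamma(b-i\tau)|=|\gamma(b+i\tau)|$. Now \eqref{moduli} and \eqref{LP} give \eqref{block} on $\cG$. Since $V\ge1$, we have $\|g\|^2\le W_m(0)Q_0(\phi)=W_m(0)Q(g)$. By the density of $\cG$, $Q^{1/2}$ is an equivalent norm on $\cD_m$, and $J_m$ extends to an isometry from $(\cD_m,Q)$ into $(\cK,Q_0)$ which satisfies \eqref{block}.

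We show that $J_m$ is onto. Its range $\mathcal R$ is closed and invariant under translations. By Lemma \ref{lem:Omega}, the function $e^{s^2}/\Omega(s)$ is holomorphic and $O(e^{-\tau^2/2})$ for $-\frac32b\le\sigma\le\frac32a$. By Fourier inversion and a shift of the contour, it is equal to $\cL k$ on $\Sigma$, where
\[
|k(y)|\le C\min\{e^{-3ay/2},e^{3by/2}\}.
\]
The norm of $\phi_0(\cdot-y)$ in $\cK$ is at most $C(e^{ay}+e^{-by})$. Hence the integral $\int k(y)\phi_0(\cdot-y)dy$ converges in $\cK$ and belongs to $\mathcal R$. Its transform is $e^{s^2}$, so it is a nonzero multiple of $e^{-t^2/4}$. If $\chi\in\cK$ is orthogonal to $\mathcal R$, it is orthogonal to all the translates of $e^{-t^2/4}$. Then the Laplace transform of $V\chi e^{-t^2/4}$, which is entire, vanishes on $\R$. So $\chi=0$.

Finally, if $a=b$, then $h$, $\ell$ and $\Omega$ are even in $s$. The last assertion follows from \eqref{FE} on $\cG$, and then by density.
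\end{proof}

So the levels $\Lambda_{m,j}$ are the eigenvalues of $Q_0$ with respect to $\cN_m$:
\begin{equation}\label{minmax}
\Lambda_{m,j}=\min_{\substack{\mathcal V\subset\cK\\ \dim\mathcal V=j+1}}\ \max_{\phi\in\mathcal V\setminus\{0\}}\frac{Q_0(\phi)}{\cN_m(\phi)} .
\end{equation}
With $f=V^{1/2}\phi$, we have $Q_0(\phi)=\|f\|_{L^2(\R)}^2$ and $\cN_m(\phi)=\langle T_mf,f\rangle$. Hence $T_m$ is compact, and its eigenvalues are the numbers $1/\Lambda_{m,j}$.

\section{The levels of the blocks}\label{sec:blocks}

\subsection{The dependence on the degree}

\begin{lemma}\label{lem:mono}
For $m\ge1$, we have $\log W_m-\log W_{m+2}=\frac12\,G*p_m>0$ on $\R$. Consequently, $\Lambda_{m,j}<\Lambda_{m+2,j}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
By \eqref{W},
\[
\log\frac{W_m(\tau)}{W_{m+2}(\tau)}=\int_0^\infty\frac{S(t)}t\,\frac{2e^{-mt/2}}{1+e^{-t}}\cos(\tau t)\,dt=\frac12\int_\R\frac{S(t)}t\,\frac{e^{-(m-1)|t|/2}}{\cosh(t/2)}\,e^{-i\tau t}dt .
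\]
By \eqref{G} and \eqref{pm}, this is $\frac12(G*p_m)(\tau)$. Hence $\cN_{m+2}(\phi)<\cN_m(\phi)$ for every $\phi\ne0$. We conclude by using in \eqref{minmax} the span of the first $j+1$ eigenfunctions of the dimension $m+2$.
\end{proof}

\subsection{The simplicity of the levels}

\begin{lemma}\label{lem:simple}
Every level $\Lambda_{m,j}$ is simple.
\end{lemma}

\begin{proof}
Let $\phi\in\cK$ be an eigenfunction with the level $\Lambda$. Then $V\phi=\Lambda W_m(D)\phi\in L^2(\R)$. Hence $\Phi$ is holomorphic in the larger strip $-2b<\sigma<2a$, and $\Phi(a)$ is defined. It is enough to show that $\Phi(a)\ne0$, since an eigenspace of dimension at least two would contain a nonzero function with $\Phi(a)=0$.

By \eqref{LP}, the weak form of the equation is
\begin{equation}\label{weak}
\theta\int(\Psi\overline\Phi)(a+i\tau)d\tau+(1-\theta)\int(\Psi\overline\Phi)(-b+i\tau)d\tau=\Lambda\int W_m(\tau)(\Psi\overline\Phi)(i\tau)d\tau
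\end{equation}
for all $\Psi\in H^2(\Sigma)$. Suppose that $\Phi(a)=0$, and let
\[
R(s):=\cot\frac{\pi(a-s)}{2w}.
\]
The only singularity of $R$ in $\overline\Sigma$ is a simple pole at $s=a$, and $R$ is bounded outside every neighborhood of this point. So $\Psi:=R\Phi$ belongs to $H^2(\Sigma)$. The formula
\[
\RE\cot(x+iy)=\frac{\sin2x}{\cosh2y-\cos2x}
\]
shows that $\RE R=0$ on the two boundary lines and $\RE R>0$ in $\Sigma$. Taking real parts in \eqref{weak}, we obtain $\int W_m(\tau)\RE R(i\tau)\,|\Phi(i\tau)|^2d\tau=0$. Hence $\phi=0$, a contradiction.
\end{proof}

\subsection{The even and the odd blocks on the line}

\begin{lemma}\label{lem:conv}
If $a,b\ge1$, then $G*p_1<2G$ almost everywhere.
\end{lemma}

\begin{proof}
Let first $a=b=1$. By \eqref{G} and \eqref{pm}, the Fourier transform of $2G-G*p_1$ is
\[
2\pi\frac{\tanh t}t\Big(2-\sech\frac t2\Big)=4\pi\frac{\sinh t-\sinh\frac t2}{t\cosh t}=4\pi\int_{1/2}^1\frac{\sinh((1+y)t)+\sinh((1-y)t)}{\sinh2t}\,dy .
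\]
By \eqref{Poisson}, this is the transform of a strictly positive function.

Next, $\partial_a(S(t)/t)=2(\sinh bt/\sinh wt)^2$, and the same holds with $a$ and $b$ exchanged. Therefore
\[
G_{a,b}=G_{1,1}+4\pi\int_1^a\Pi_{y,1}*\Pi_{y,1}\,dy+4\pi\int_1^b\Pi_{y,a}*\Pi_{y,a}\,dy .
\]
It remains to prove that $\Pi*p_1\le2\Pi$ for $\Pi=\Pi_{a,b}$ with $a,b\ge1$. The function $v(x)=(\cosh x+\cos\pi\theta)^{-1}$ satisfies
\[
\frac{v''}v=1-3v\cos\pi\theta-2v^2\sin^2\pi\theta\ \le\ 1+\frac98\cot^2\pi\theta\ \le\ \frac9{8\sin^2\pi\theta}.
\]
Since $\sin\pi\theta\ge2\min\{a,b\}/w\ge2/w$, we get $\Pi''\le\frac{9\pi^2}{32}\Pi\le\kappa^2\Pi$ with $\kappa:=\frac{2\pi}3$. For fixed $\tau$, the even function $q(y):=\frac12\big(\Pi(\tau+y)+\Pi(\tau-y)\big)$ then satisfies $q''\le\kappa^2q$ and $q'(0)=0$. By the variation of constants formula, $q(y)\le\Pi(\tau)\cosh\kappa y$. Hence
\[
(\Pi*p_1)(\tau)\le\Pi(\tau)\int_\R\frac{\cosh\kappa y}{\cosh\pi y}\,dy=\frac{\Pi(\tau)}{\cos(\kappa/2)}=2\Pi(\tau).\qedhere
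\]
\end{proof}

\begin{lemma}\label{lem:line}
If $a,b\ge1$, then $\Lambda_{3,j}<\Lambda_{1,j+1}$ for all $j\ge0$.
\end{lemma}

\begin{proof}
We use the Blaschke factor
\[
B(s):=\sin\frac{\pi s}{2w}\Big/\sin\frac{\pi(s+2b)}{2w}.
\]
It is holomorphic near $\overline\Sigma$, and its only zero in $\overline\Sigma$ is a simple zero at $0$. We have $|B|=1$ on the boundary lines, $|B|\to1$ as $|\tau|\to\infty$, and $|B(i\tau)|^2=e^{-G(\tau)}$. By Lemmas \ref{lem:mono} and \ref{lem:conv}, $W_1e^{-G}<W_3$ almost everywhere.

The span of the first $j+2$ eigenfunctions for $m=1$ contains a subspace of dimension $j+1$ on which $\Phi(0)=0$. For $\phi\ne0$ in this subspace, we define $\tilde\phi\in\cK$ by $\cL\tilde\phi=\Phi/B$. Then
\[
Q_0(\tilde\phi)=Q_0(\phi)\le\Lambda_{1,j+1}\cN_1(\phi)=\frac{\Lambda_{1,j+1}}{2\pi}\int W_1e^{-G}|\cL\tilde\phi(i\tau)|^2d\tau<\Lambda_{1,j+1}\cN_3(\tilde\phi).
\]
The map $\phi\mapsto\tilde\phi$ is linear and injective, so the lemma follows from \eqref{minmax}.
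\end{proof}

\section{The optimizers and the spectrum--Proofs of Theorem \texorpdfstring{\ref{thm:sharp}}{1.1} and Theorem \texorpdfstring{\ref{thm:levels}}{1.2}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The functions of degree $k$ are invariant under the dilations. By \eqref{transfer} and \eqref{split}, the sharp constant of \eqref{HUP} on them is $\Lambda_{N+2k,0}=1/\|T_{N+2k}\|$. It is strictly increasing in $k$ by Lemma \ref{lem:mono}. So the lowest eigenvalue of $H$ is $\Lambda_{N,0}$, and all its eigenfunctions are radial. This proves that $\Lambda_N=\Lambda_{N,0}=1/\|T_N\|$ in every dimension.

By Lemma \ref{lem:simple}, the lowest eigenspace is a line $\C U$. Since $H$ commutes with the complex conjugation, we can take $U$ real. The function $U$ minimizes $Q$ among its dilates, so $X(U)=P(U)$, and the equality holds in \eqref{HUP} on $\cE$. Conversely, if $u\ne0$ gives the equality, then $Q(u_{\lambda_*})=\Lambda_N\|u_{\lambda_*}\|^2$. So $u_{\lambda_*}\in\C U$ and $u\in\cE$.

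Let now $a=b$ and $\phi=J_NU$. Since $W_N(D)$ preserves positivity, $\cN_N(|\phi|)\ge\cN_N(\phi)$, while $Q_0(|\phi|)=Q_0(\phi)$. So $|\phi|$ is also a lowest eigenfunction, and $\phi$ is a multiple of $|\phi|$. Both forms are invariant under $t\mapsto-t$. Hence $|\phi|(-t)$ is a nonnegative multiple of $|\phi|(t)$ with the same norm, and $\phi$ is even. Proposition \ref{prop:block} gives $\hat U=U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
Part (i) is given by Lemmas \ref{lem:mono} and \ref{lem:simple}. On the line, the even eigenvalues are the $\Lambda_{1,j}$ and the odd ones are the $\Lambda_{3,j}$. So (ii) follows from (i) and Lemma \ref{lem:line}.
\end{proof}

\begin{remark}\label{rem:small}
For fixed $N$ and small $a=b$, we have $\Lambda_{N,1}<\Lambda_{N+2}$, so that the second eigenfunction of $H$ is radial. Indeed, let $L_m(\tau):=\log2+\RE\psi(\frac m4+\frac{i\tau}2)$. Since $S(t)=\tanh at=at+O(a^3t^3)$, \eqref{W} and Gauss's integral give $\log W_m=-aL_m+O(a^3)$ uniformly in $\tau$. Thus
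\[
\Lambda_{N+2}\ge1/W_{N+2}(0)=1+aL_{N+2}(0)+O(a^2).
\]
Fix $L$ with $L_N(0)<L<L_{N+2}(0)$. By stretching a two-dimensional subspace of $C_c^\infty(\R)$, we find one on which $\langle L_N(D)\phi,\phi\rangle\le L\int|\phi|^2$. On it, $Q_0(\phi)=(1+O(a^2))\int|\phi|^2$. Since $W_N\ge1+\log W_N$, \eqref{minmax} gives $\Lambda_{N,1}\le1+aL+O(a^2)$.
\end{remark}

\section{The size of the constant and the stability--Proofs of Theorem \texorpdfstring{\ref{thm:size}}{1.3} and Theorem \texorpdfstring{\ref{thm:stab}}{1.4}}\label{sec:stab}

In this section $m=N$ and $\mu=N/2$.

\begin{proof}[Proof of Theorem \ref{thm:size}]
A translate of $V$ is equal to $\theta^\theta(1-\theta)^{1-\theta}(e^{2at}+e^{-2bt})$, and
\[
\int_\R\frac{e^{i\tau t}dt}{e^{2at}+e^{-2bt}}=\frac{\pi}{2w\sin(\pi\theta+\frac{i\pi\tau}{2w})}.
\]
Hence $\int V^{-1}dt=2\pi A$, and
\[
|\cL(V^{-1})(i\tau)|^2=\frac{(2\pi A)^2\sin^2\pi\theta}{\sin^2\pi\theta+\sinh^2\frac{\pi\tau}{2w}}.
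\]
The test function $\phi=V^{-1}$ in \eqref{minmax} gives the first inequality in \eqref{bounds}. The second one follows from $\|T_N\|\le W_N(0)$ and
\begin{equation}\label{trace}
\sum_{j\ge0}\frac1{\Lambda_{N,j}}=\Tr T_N=\frac1{2\pi}\int V^{-1}dt\int W_N\,d\tau=A\int W_N\,d\tau\in(0,\infty].
\end{equation}

Let now $a=b\ge4$. Then $A=\frac1{4a}$ and $S(t)=\tanh at$, and the first integrand in \eqref{bounds} is $W_N\sech^2\frac{\pi\tau}{4a}$. We have
\[
\frac{S(t)}{1-e^{-2t}}\ge\frac{\tanh4t}{1-e^{-2t}}=\frac{(1+e^{-2t})(1+e^{-4t})}{1+e^{-8t}}\ge2e^{-2t}.
\]
So \eqref{Levy} gives
\begin{equation}\label{dom}
W_N(\tau)\le W_N(0)\Big(1+\frac{\tau^2}{(\mu+2)^2}\Big)^{-2}.
\end{equation}
By \eqref{Levy} and \eqref{loggamma}, $W_N(\tau)/W_N(0)\to|\gamma(i\tau)|^2/\gamma(0)^2$ as $a\to\infty$. Also, $\int|\gamma(i\tau)|^2d\tau=\pi\Gamma(\mu)$ by \eqref{MP}, and $W_N(0)=\gamma(0)^2/\Omega(0)^2$. By dominated convergence in both integrals of \eqref{bounds},
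\begin{equation}\label{as1}
\frac1{\Lambda_N}\sim\frac{\pi\Gamma(\mu)W_N(0)}{4a\gamma(0)^2}=\frac{\pi\Gamma(\mu)}{4a\,\Omega(0)^2}.
\end{equation}

It remains to estimate $\Omega(0)$. Let $f(x):=1-\tanh x-e^{-x}$, which is $O(x^2)$ at $0$ and decays exponentially. We have $2n(t)=t^{-1}+1-\mu+O(t)$ on $(0,\infty)$. By \eqref{loggamma} and \eqref{Omega},
\[
\log\frac{\Omega(0)^2}{\gamma(a)^2}=\int_0^\infty f(at)\,2n(t)\frac{dt}t=a\int_0^\infty\frac{f(x)}{x^2}dx+(1-\mu)\int_0^\infty\frac{f(x)}xdx+O\Big(\frac1a\Big).
\]
Let $\eta(z):=(1-2^{1-z})\zeta(z)$. Since $1-\tanh x=2/(e^{2x}+1)$,
\[
\int_0^\infty x^{z-1}f(x)dx=\Gamma(z)\big(2^{1-z}\eta(z)-1\big)
\]
for $\RE z>0$, and by analytic continuation for $\RE z>-2$. We let $z\to0$ and $z\to-1$, and we use
\[
\eta(0)=\tfrac12,\quad \eta'(0)=\tfrac12\log\tfrac\pi2,\quad \eta(-1)=\tfrac14,\quad \eta'(-1)=-3\zeta'(-1)-\tfrac13\log2 .
\]
This gives $\int_0^\infty x^{-1}f\,dx=\log\frac\pi4$ and $\int_0^\infty x^{-2}f\,dx=\log2-4\eta'(-1)=-\beta$. The duplication formula gives $\gamma(a)^2\sim\sqrt{\pi/(2a)}\,\Gamma(a+\mu)$. Therefore
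\[
\Omega(0)^2\sim\sqrt{\frac\pi{2a}}\Big(\frac\pi4\Big)^{1-\mu}e^{-\beta a}\,\Gamma(a+\mu),
\]
and \eqref{asym} follows from \eqref{as1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By \eqref{split} and Theorem \ref{thm:levels}(i), the lowest eigenvalue of $H$ is simple, and the next one is $\Lambda_N+K_N>\Lambda_N$. The spectral theorem gives the first estimate, with equality on the second eigenspace. By \eqref{transfer},
\[
\delta_1(u)=\delta_2(u_{\lambda_*})\ge K_N\dist^2(u_{\lambda_*},\C U)\ge K_N\dist^2(u,\cE).
\]

Suppose that $\Lambda_{N+2}\le\Lambda_{N,1}$, and let $u$ be an optimizer of \eqref{HUP} among the functions of degree one. Then $\delta_1(u)=K_N\|u\|^2$, and $u$ is orthogonal to $\cE$. So the second estimate is sharp.

For $N=1$ and $a,b\ge1$, the inequality $\Lambda_{N+2}\le\Lambda_{N,1}$ holds by Theorem \ref{thm:levels}(ii). For $a=b\to\infty$, we use \eqref{trace}, \eqref{bounds}, \eqref{dom} and \eqref{as1} to get
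\[
\frac1{\Lambda_{N,1}}\le\Tr T_N-\frac1{\Lambda_N}\le\frac1{4a}\int W_N\tanh^2\frac{\pi\tau}{4a}\,d\tau\le\frac{CW_N(0)}{a^3}\le\frac C{a^2\Lambda_N},
\]
where $C$ depends only on $N$. On the other hand, $\Lambda_{N+2}\le Ca\Lambda_N$ by \eqref{asym}. So $\Lambda_{N+2}<\Lambda_{N,1}$ for large $a$.
\end{proof}

\section{The endpoint \texorpdfstring{$a=\infty$}{a=infinity}--Proof of Theorem \texorpdfstring{\ref{thm:ball}}{1.5}}\label{sec:ball}

At the endpoint, the strip becomes the half-plane $\sigma>-b$, and the gauge is $\gamma(s+2b)$. In this section we set
\[
\cK:=L^2\big((-\infty,0),e^{-2bt}dt\big),\qquad Q_0(\phi):=\int_{-\infty}^0e^{-2bt}|\phi|^2dt,\qquad W_m(\tau):=\frac{|\gamma(i\tau)|^2}{|\gamma(2b+i\tau)|^2},
\]
and we define $\cN_m$ with this weight. By the Paley--Wiener theorem, $\cL$ maps $\cK$ onto the Hardy space of the half-plane. By \eqref{loggamma} and \eqref{d}, $W_m$ is given by \eqref{W} with $S(t)=1-e^{-2bt}$ and $c=2b$. In particular, it is bounded.

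\begin{lemma}\label{lem:ball}
The numbers $\lambda_{m,j}$ are given by the right-hand side of \eqref{minmax}, with these $\cK$, $Q_0$ and $\cN_m$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of the smooth functions on $[0,1]$ which vanish near $1$, extended by zero. The fractional integral
\[
I^bf(y):=\frac1{\Gamma(b)}\int_0^\infty z^{b-1}f(y+z)dz
\]
is a bijection of $\mathcal C$, with inverse $(-d/dy)^lI^{l-b}$ for any integer $l>b$. Hence the functions $g(r)=I^bf(r^2)$, $f\in\mathcal C$, are exactly the smooth radial functions with compact support in the open unit ball. They are dense in the radial form domain, by dilation and mollification. To such a function we associate
\[
\phi(t):=2^be^{(\mu+2b)t}f(e^{2t})\in\cK .
\]
These functions include $C_c^\infty(-\infty,0)$, so they are dense in $\cK$. Their transforms $\Phi$ are holomorphic for $\sigma>-\mu-2b$.

Euler's beta integral gives $\cM g(s)=\gamma(s)\Phi(s)/\gamma(s+2b)$ for $\sigma>-\mu$. So $\|g\|^2=\cN_m(\phi)$ by \eqref{MP}. By Lemma \ref{lem:gauss} and continuity, $\cM\hat g(-s)/\gamma(-s)=\cM g(s)/\gamma(s)$ for $|\sigma|<\mu$. By analytic continuation,
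\[
\cM\hat g(-s)=\frac{\gamma(-s)}{\gamma(s+2b)}\Phi(s),\qquad -\mu-2b<\sigma<\mu .
\]
The quotient has modulus one on the line $\sigma=-b$, so that $P(g)=Q_0(\phi)$. Since $\cN_m\le CQ_0$, the map $g\mapsto\phi$ extends to a bijection onto $\cK$ which preserves both identities. The lemma follows from the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
The positive function $G(\tau):=\log(1+4b^2/\tau^2)$ has the Fourier transform $2\pi(1-e^{-2b|t|})/|t|$. So the proof of Lemma \ref{lem:mono} applies, and $\lambda_{m,j}<\lambda_{m+2,j}$ for all $m\ge1$.

Next, let $B(s):=(s-\mu)/(s+\mu+2b)$. Then $|B|=1$ on the line $\sigma=-b$. Replacing $m$ by $m+4$ multiplies $\gamma(s)$ by $\mu+s$. Hence
\[
W_{m+4}(\tau)=\frac{\mu^2+\tau^2}{(\mu+2b)^2+\tau^2}\,W_m(\tau)=|B(i\tau)|^2\,W_m(\tau).
\]
The span of the first $j+2$ eigenfunctions of the dimension $m$ contains a subspace of dimension $j+1$ on which $\Phi(\mu)=0$. On it, the formula $\cL\tilde\phi=\Phi/B$ defines $\tilde\phi\in\cK$, and
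\[
Q_0(\tilde\phi)=Q_0(\phi)\le\lambda_{m,j+1}\cN_m(\phi)=\lambda_{m,j+1}\cN_{m+4}(\tilde\phi).
\]
Lemma \ref{lem:ball} gives $\lambda_{m+4,j}\le\lambda_{m,j+1}$.

Finally, by \eqref{split}, the Dirichlet eigenvalues of degree $k$ in the unit ball of $\R^N$ are the numbers $\lambda_{N+2k,j}$. The smallest one is $\lambda_{N,0}$, and $\lambda_{N+2,0}$ is strictly smaller than all the remaining ones.
\end{proof}

\end{document}
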